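\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hn}{\mathbf{H}_n}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sw}{\mathscr{S}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[The Novelty of $\Hn$-Modulation Spaces]{The Novelty of Heisenberg-Modulation Spaces \\ by an Exchange of Two Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Fischer, Rottensteiner and Ruzhansky that, with the sole exception of $L^2$, no Heisenberg-modulation space $E^{p,q}_s(\R^{2n+1})$ is a modulation space, a Besov space or a homogeneous Besov space. The proof covers all $n \geq 1$, $p,q\in[1,\infty]$ and $s\in\R$.

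The three comparisons have a common cause. Exchanging the first and the last coordinate preserves each of the classical spaces, whereas a test on finitely many bump functions shows that it preserves $E^{p,q}_s$ only if $p=q=2$ and $s=0$.
\end{abstract}

\maketitle

\section{Introduction}

Feichtinger's modulation spaces $M^{p,q}_s$ \cite{Fei83} measure a distribution through the pieces of its Fourier transform which lie in the Euclidean translates of a fixed ball. If one translates the ball by the group law of the Heisenberg group $\Hn\cong\R^{2n+1}$ instead, one obtains the Heisenberg-modulation spaces $E^{p,q}_s$. They were introduced in Fischer, Rottensteiner and Ruzhansky~\cite{FRR} as coorbit spaces, in the sense of Feichtinger and Gr\"ochenig~\cite{FG89}, for the generic representation of the Dynin-Folland group.

Are these spaces really new? The main theorem of that paper, \cite[Thm.~7.6]{FRR}, says that they are: $E^{p_1,q_1}_{s_1}$ differs from $M^{p_2,q_2}_{s_2}$ and from the Besov spaces $B^{p_2,q_2}_{s_2}$ and $\dot B^{p_2,q_2}_{s_2}$, unless both parameter triples are $(2,2,0)$. The proof given there identifies $E^{p,q}_s$ with a decomposition space, compares the frequency coverings for each of the three families, and applies the rigidity theorems of Voigtlaender~\cite{Vo16}.

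A shorter route was found by Gr\"ochenig~\cite{Gr21}, who proposed to distinguish coorbit spaces by their invariance properties. He works with unmixed norms ($p=q$) and, in the case of the Dynin-Folland group, compares with modulation spaces for $n=1$. His method rests on a Gaussian computation of the modulation space norms of chirps, supplemented by coorbit duality for $p>2$ and by the isomorphism of the coorbits with $\ell^p$ for unequal exponents.

We adopt Gr\"ochenig's principle but reverse the roles: we test a symmetry of the classical spaces on $E^{p,q}_s$. A single operator then serves for all three families and all parameters, namely the exchange $\sigma$ of the first and the last coordinate. The geometric reason is that a unit ball of $\Hn$ far from the origin contains a long, nearly vertical segment. The map $\sigma$ makes this segment nearly horizontal, so that it crosses many disjoint unit balls. Bumps placed along the segment are therefore added in $L^p$ before the exchange and in $\ell^q$ after it, and the two results are comparable only if $p=q=2$. No coverings, chirps, duality theorems or atomic decompositions are involved. We use no result of \cite{FRR}; besides basic real and functional analysis we need only the textbook properties of the classical spaces listed in Subsection~\ref{Classical}.

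Let us record the other sources of our ideas. Testing a norm on modulated bumps, which are either translated far apart or given random signs, is a classical device, and it underlies the necessary conditions in \cite{Vo16}. Failure of rotation invariance was observed for shearlet coorbit spaces by F\"uhr and Voigtlaender~\cite{FV15}, and linear symmetries of general decomposition spaces are studied in F\"uhr and Raisi Tousi~\cite{FR23}. A comparison of the Heisenberg covering with the classical ones by large scale geometry is found in Berge and Luef~\cite{BL19}. Our contribution is the reduction of the whole theorem to $\sigma$ and the direct proof of Proposition~\ref{Swap}.

\medskip

The paper is organised as follows. Section~\ref{SecH} fixes a metric on $\Hn$. Section~\ref{SecE} defines the spaces and verifies their standard properties. The proof of the main theorem, Theorem~\ref{Main}, is given in Section~\ref{SecN}.

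\medskip

\noindent\textbf{Convention.}
Throughout, $d=2n+1$ and all function spaces are over $\R^d$. We write $\widehat f(\Xi)=\F f(\Xi)=\int f(x)e^{-2\pi i\langle x,\Xi\rangle}dx$ and $m(D)f=\F^{-1}(m\widehat f\,)$, and we put $1/\infty=0$. The constants in $\lesssim$ and $\asymp$ may depend on the spaces and on their fixed windows, but never on test functions, on points, or on the number of points.

\section{The Heisenberg Group}\label{SecH}

In this section we equip the frequency space with its group law and metric. We write $\Xi=(\xi,\omega,\tau)\in\R^n\times\R^n\times\R$. The group $\Hn$ is $\R^d$ with the product
\[
\Xi\cdot\Xi'=\bigl(\xi+\xi',\ \omega+\omega',\ \tau+\tau'+\tfrac12(\xi\omega'-\omega\xi')\bigr),
\]
so that $\Xi^{-1}=-\Xi$. Left and right translations are affine maps of determinant $1$.

The Cygan-Kor\'anyi norm is $|\Xi|_{\Hn}=\bigl((|\xi|^2+|\omega|^2)^2+16\tau^2\bigr)^{1/4}$. It satisfies $|\Xi\cdot\Xi'|_{\Hn}\le|\Xi|_{\Hn}+|\Xi'|_{\Hn}$ by Cygan~\cite{Cy81}. (If $z=\xi+i\omega$ and $a(\Xi)=|z|^2+4i\tau$, then $|a(\Xi)|=|\Xi|_{\Hn}^2$ and $a(\Xi\cdot\Xi')=a(\Xi)+a(\Xi')+2\bar zz'$.) Hence
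\[
\rho(\Xi,\Xi'):=|\Xi\cdot(\Xi')^{-1}|_{\Hn}
\]
is a right-invariant metric, and
\begin{equation}\label{first}
\rho(\Xi,\Xi')\ge|\xi_1-\xi_1'|.
\end{equation}
The balls $U_r(P):=\{\Xi \mid \rho(\Xi,P)<r\}=U_r(0)\cdot P$ are open in $\R^d$, and their Lebesgue measure does not depend on $P$. By the triangle inequality, the weight $w(P):=1+|P|_{\Hn}$ obeys
\begin{equation}\label{weight}
w(P)^s\le(1+\rho(P,P'))^{|s|}\,w(P')^s,\qquad s\in\R.
\end{equation}

\section{The Function Spaces}\label{SecE}

In this section we write the norms of all four families in terms of Fourier multipliers. Nothing in it is new.

\subsection{The Heisenberg-Modulation Spaces $E^{p,q}_s$}

The projective generic representation of the Dynin-Folland group acts on the frequency side by
\[
\bigl(\pi(Q,P)\phi\bigr)(\Xi)=e^{2\pi i\langle Q,\Xi\rangle}\phi(\Xi\cdot P),\qquad Q\in\R^d,\ P\in\Hn .
\]
Put $\check\pi=\F^{-1}\pi\F$. The following is the definition of \cite{FRR}.

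\begin{dfn}
Let $p,q\in[1,\infty]$, $s\in\R$ and $\psi\in\Sw\setminus\{0\}$. The space $E=E^{p,q}_s$ consists of all $f\in\Sw'$ for which
$(1+|P|_{\Hn}^4)^{s/4}\langle f,\check\pi(Q,P)\psi\rangle$ has finite norm in $L^q\bigl(dP;L^p(dQ)\bigr)$.
\end{dfn}

For a function $m$ on $\Hn$ write $m_P(\Xi):=m(\Xi\cdot P^{-1})$. If $\theta$ is the complex conjugate of $\widehat\psi$, then $\langle f,\check\pi(-Q,P^{-1})\psi\rangle=(\theta_P(D)f)(Q)$. We may therefore use the equivalent norm
\begin{equation}\label{norm}
\|f\|_E=\bigl\|\,w(P)^s\,\|\theta_P(D)f\|_p\,\bigr\|_{L^q(dP)},
\end{equation}
and we call $\theta$ the window. The quantity $\|m\|_A:=\|\F^{-1}m\|_1$ is unchanged by invertible affine substitutions in $m$. Together with Young's inequality this gives
\begin{equation}\label{young}
\|m_P\|_A=\|m\|_A,\qquad \|m_P(D)f\|_p\le\|m\|_A\|f\|_p .
\end{equation}

The next lemma is part of general coorbit theory \cite{FG89}. We include the usual argument to keep the paper self-contained.

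\begin{lem}\label{Basic}
All windows $\theta\in\Sw\setminus\{0\}$ give equivalent norms, and $E$ is a Banach space continuously embedded in $\Sw'$. Moreover, $E^{2,2}_0=L^2$ with equivalent norms.
\end{lem}

\begin{proof}
Let $\eta$ be a window with $\|\eta\|_2=1$, so that $\int|\eta_Y(\Xi)|^2dY=1$ for all $\Xi$. The map $(\Xi,Y)\mapsto(\Xi,\Xi\cdot Y^{-1})$ and its inverse are polynomial. Hence, for $\phi\in\Sw$, the function $\phi(\Xi)\overline{\eta_Y(\Xi)}$ is Schwartz in $(\Xi,Y)$ and depends continuously on $\phi$. The integral $\phi=\int\phi\,\overline{\eta_Y}\,\eta_Y\,dY$ thus converges in $\Sw$, and for $f\in\Sw'$ we have, pointwise,
\begin{equation}\label{repr}
\phi(D)f=\int\F^{-1}(\phi\,\overline{\eta_Y})*\eta_Y(D)f\;dY .
\end{equation}
Take $\phi=\theta_P$ and $Y=Z\cdot P$. Then $\phi\,\overline{\eta_Y}=(\theta\,\overline{\eta_Z})_P$, so \eqref{weight} and \eqref{young} yield
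\[
w(P)^s\|\theta_P(D)f\|_p\le\int w(Z)^{|s|}\|\theta\,\overline{\eta_Z}\|_A\;w(Z\cdot P)^s\|\eta_{Z\cdot P}(D)f\|_p\,dZ .
\]
Since $\|\theta\,\overline{\eta_Z}\|_A$ decays rapidly, Minkowski's inequality bounds the $\theta$-norm by a multiple of the $\eta$-norm. The converse follows by symmetry.

Evaluating \eqref{repr} at the origin and applying H\"older's inequality twice, we get
\begin{equation}\label{embed}
|\widehat f(\phi)|\lesssim\bigl\|\,w(Y)^{-s}\|\F^{-1}(\phi\,\overline{\eta_Y})\|_{p'}\bigr\|_{L^{q'}(dY)}\,\|f\|_E .
\end{equation}
The first factor is a continuous seminorm of $\phi$, so $E\hookrightarrow\Sw'$. A Cauchy sequence $(f_j)$ in $E$ therefore has a limit $f$ in $\Sw'$, and $\theta_P(D)f_j\to\theta_P(D)f$ pointwise. Fatou's lemma gives $\|f-f_j\|_E\le\liminf_l\|f_l-f_j\|_E$, which proves completeness.

Finally, if $f\in E^{2,2}_0$, then $\theta_P\widehat f\in L^2$ for almost all $P$, so $\widehat f\in L^2_{\rm loc}$. For any $f \in \Sw'$ with $\widehat f\in L^2_{\rm loc}$, the theorems of Plancherel and Tonelli give $\|f\|_{E^{2,2}_0}=\|\theta\|_2\|\widehat f\,\|_2$.
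\end{proof}

From now on we fix a window $\theta\in C_c^\infty$ which equals $1$ on $U_2(0)$ and vanishes outside $U_3(0)$.

\subsection{The Classical Spaces}\label{Classical}

The modulation space $M^{p,q}_s$, with the frequency weight $(1+|P|^2)^{s/2}$, is normed by the Euclidean version of \eqref{norm}:
\[
\|f\|_{M^{p,q}_s}=\bigl\|\,(1+|P|)^s\,\|\chi(D-P)f\|_p\,\bigr\|_{L^q(dP)} .
\]
We take $\chi$ smooth and radial, equal to $1$ for $|\Xi|\le2$ and to $0$ for $|\Xi|\ge3$.

For the Besov spaces we take $\varphi$ smooth and radial, equal to $1$ for $|\Xi|\le\frac54$ and to $0$ for $|\Xi|\ge\frac32$. With $\varphi_j:=\varphi(2^{-j}\,\cdot\,)-\varphi(2^{1-j}\,\cdot\,)$,
\[
\|f\|_{\dot B^{p,q}_s}=\bigl\|\bigl(2^{js}\|\varphi_j(D)f\|_p\bigr)_{j\in\Z}\bigr\|_{\ell^q}.
\]
The norm of $B^{p,q}_s$ is obtained by keeping only $j\ge0$ and replacing $\varphi_0$ by $\varphi$. On the shell $\frac34 2^k\le|\Xi|\le\frac54 2^k$, $k\ge1$, we have $\varphi_k=1$, and all other members of either partition vanish.

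We use the following textbook facts, for which we refer to Gr\"ochenig~\cite[Ch.~11]{Gr01} and Triebel~\cite[\S\S~2.3, 5.1]{Tr83}. Up to equivalence, the norms do not depend on the cut-offs. The three spaces are Banach spaces, continuously embedded in $\Sw'$ (in $\Sw'$ modulo polynomials in the case of $\dot B^{p,q}_s$). For $(p,q,s)=(2,2,0)$ they are $L^2$. As usual, equality of a subspace of $\Sw'$ with $\dot B^{p,q}_s$ means that the quotient map takes it bijectively onto $\dot B^{p,q}_s$.

All the spaces above contain the test functions
\[
\T:=\{f\mid\widehat f\in C_c^\infty(\R^d\setminus\{0\})\}.
\]

\section{The Novelty of $E^{p,q}_s$}\label{SecN}

In this final section we compute the norm of a sum of separated bumps, apply the formula before and after the exchange of coordinates, and deduce the main theorem.

\subsection{Sums of Bumps}

The following is the only norm estimate for $E^{p,q}_s$ that the argument requires.

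\begin{lem}\label{Bumps}
Let $P_1,\dots,P_N\in\Hn$ satisfy $\rho(P_j,P_k)\ge8$ for $j\ne k$, and let $\widehat{f_k}\in C_c^\infty(U_1(P_k))$. Then
\[
\Bigl\|\sum_{k=1}^Nf_k\Bigr\|_{E^{p,q}_s}\asymp\bigl\|\bigl(w(P_k)^s\|f_k\|_p\bigr)_{k=1}^N\bigr\|_{\ell^q}.
\]
The same holds for $M^{p,q}_s$ with the Euclidean metric, balls and weight.
\end{lem}

\begin{proof}
By the triangle inequality, $\theta_P(D)f_k$ equals $f_k$ if $P\in U_1(P_k)$ and vanishes if $P\notin U_4(P_k)$. The balls $U_4(P_k)$ are disjoint, so with $f=\sum_kf_k$ and \eqref{young} we obtain
\[
\sum_k\mathbf 1_{U_1(P_k)}(P)\,\|f_k\|_p\le\|\theta_P(D)f\|_p\le\|\theta\|_A\sum_k\mathbf 1_{U_4(P_k)}(P)\,\|f_k\|_p .
\]
On $U_4(P_k)$ we have $w(P)^s\asymp w(P_k)^s$ by \eqref{weight}. It remains to multiply by $w(P)^s$ and to take $L^q$-norms. The Euclidean proof is identical.
\end{proof}

\subsection{The Exchange of Coordinates}

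Let $\sigma:\R^d\to\R^d$ exchange the first and the last coordinate, that is, $\xi_1$ and $\tau$ on the frequency side. It is an orthogonal involution, so $\F(f\circ\sigma)=\widehat f\circ\sigma$ and $\|f\circ\sigma\|_p=\|f\|_p$.

\begin{prop}\label{Swap}
Let $E=E^{p,q}_s$. If $\|f\circ\sigma\|_E\asymp\|f\|_E$ for all $f\in\T$, then $(p,q,s)=(2,2,0)$.
\end{prop}

\begin{proof}
Let $e$ be the first basis vector of $\R^n$.

\smallskip
1) \emph{One bump gives $s=0$.} For $R\ge2$ let $P=(Re,0,0)$, so that $\sigma P=(0,0,R)$. Choose $f\in\T\setminus\{0\}$ with $\widehat f$ supported in the neighbourhood $U_1(P)\cap\sigma U_1(\sigma P)$ of $P$. Lemma~\ref{Bumps} with $N=1$, applied to $f$ and to $f\circ\sigma$, gives $w(P)^s\asymp w(\sigma P)^s$. This reads $(1+R)^s\asymp(1+2\sqrt R)^s$, so $s=0$.

\smallskip
2) \emph{$N$ bumps in one ball.} Given $N\ge1$, put $P=(0,32Ne,0)$ and
\[
P_k:=\bigl(\tfrac k{2N}e,\,0,\,0\bigr)\cdot P=\bigl(\tfrac k{2N}e,\ 32Ne,\ 8k\bigr),\qquad k=1,\dots,N .
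\]
All $P_k$ lie in $U_1(P)$, because $\rho(P_k,P)=\frac k{2N}$. On the other hand, $\sigma P_k$ has first coordinate $8k$, so $\rho(\sigma P_j,\sigma P_k)\ge8$ for $j\ne k$ by \eqref{first}. Choose $g\neq0$ with $\widehat g\in C_c^\infty$ supported so close to the origin that
\[
P_k+\supp\widehat g\subset U_1(P)\cap\sigma U_1(\sigma P_k),\qquad k=1,\dots,N.
\]
For arbitrary signs $\varepsilon_k=\pm1$ and points $x_k\in\R^d$, consider
\[
f(x):=\sum_{k=1}^N\varepsilon_k\,e^{2\pi i\langle P_k,x\rangle}g(x-x_k).
\]
The Fourier transform of the $k$-th term is supported in $P_k+\supp\widehat g$, and $f\in\T$ since $0\notin U_1(P)$. Lemma~\ref{Bumps} for the single ball $U_1(P)$ gives $\|f\|_E\asymp\|f\|_p$. For the $N$ balls $U_1(\sigma P_k)$ it gives $\|f\circ\sigma\|_E\asymp N^{1/q}\|g\|_p$. Hence
\begin{equation}\label{key}
\|f\|_p\asymp N^{1/q}\|g\|_p ,
\end{equation}
with constants independent of $N$, $g$, the $\varepsilon_k$ and the $x_k$.

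\smallskip
3) \emph{Distant bumps give $q=p$.} Keep $N$ and $g$ fixed and let the mutual distances of the $x_k$ tend to infinity. Then $\|f\|_p\to N^{1/p}\|g\|_p$. Indeed, this is clear for compactly supported $g$, and such functions approximate any Schwartz function in $L^p$, also for $p=\infty$. By \eqref{key}, $N^{1/p}\asymp N^{1/q}$ for all $N$, so $q=p$.

\smallskip
4) \emph{Coincident bumps give $p=2$.} Take all $x_k=0$, and let $d\varepsilon$ be the uniform probability measure on $\{\pm1\}^N$. For each $x$, the sum $S_x(\varepsilon):=\sum_k\varepsilon_ke^{2\pi i\langle P_k,x\rangle}$ has $L^2(d\varepsilon)$-norm $N^{1/2}$. Its $L^p(d\varepsilon)$-norm is thus at most $N^{1/2}$ if $p\le2$ and at least $N^{1/2}$ if $p\ge2$. Taking $L^p(d\varepsilon)$-norms in \eqref{key} and interchanging the two norms, we get
\[
\bigl\|\,\|S_x\|_{L^p(d\varepsilon)}\,g(x)\bigr\|_{L^p(dx)}\asymp N^{1/p}\|g\|_p .
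\]
So $N^{1/p}\lesssim N^{1/2}$ if $p\le2$, and $N^{1/p}\gtrsim N^{1/2}$ if $p\ge2$. In either case $p=2$.
\end{proof}

\subsection{The Main Theorem}

We can now prove \cite[Thm.~7.6]{FRR}.

\begin{thm}\label{Main}
Let $p_1,q_1,p_2,q_2\in[1,\infty]$ and $s_1,s_2\in\R$, and let $X$ be one of the spaces
\[
M^{p_2,q_2}_{s_2}(\R^{2n+1}),\qquad B^{p_2,q_2}_{s_2}(\R^{2n+1}),\qquad\dot B^{p_2,q_2}_{s_2}(\R^{2n+1}).
\]
If $(p_1,q_1,s_1)=(p_2,q_2,s_2)=(2,2,0)$, then $E^{p_1,q_1}_{s_1}(\R^{2n+1})=X=L^2(\R^{2n+1})$. In every other case $E^{p_1,q_1}_{s_1}(\R^{2n+1})\ne X$, and the two norms are not even equivalent on $\T$.
\end{thm}

\begin{proof}
The first assertion was noted in Section~\ref{SecE}. By the closed graph theorem, equal spaces have equivalent norms. So suppose that the two norms are equivalent on $\T$.

The cut-offs and weights which define $X$ are radial, hence $\|f\circ\sigma\|_X=\|f\|_X$. Proposition~\ref{Swap} gives $(p_1,q_1,s_1)=(2,2,0)$, and therefore $\|f\|_X\asymp\|f\|_2$ on $\T$.

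It remains to recall why this forces $(p_2,q_2,s_2)=(2,2,0)$. Let $\widehat g\in C_c^\infty\setminus\{0\}$ be supported in the open Euclidean unit ball, and let $K\subset\{3,4,\dots\}$ be finite. Put $f(x)=\sum_{k\in K}e^{2\pi i2^kx^{(1)}}g(x)$, where $x^{(1)}$ is the first coordinate of $x$. We compute $\|f\|_X$ by Lemma~\ref{Bumps} in the modulation case and directly from the definition in the Besov cases. In all three cases we find
\[
\bigl\|(2^{ks_2})_{k\in K}\bigr\|_{\ell^{q_2}}\|g\|_{p_2}\asymp\|f\|_X\asymp\|f\|_2=|K|^{1/2}\|g\|_2 .
\]
Taking $K=\{k\}$ with $k\to\infty$ gives $s_2=0$. Letting $|K|\to\infty$ then gives $q_2=2$. Replacing $g$ by $g(\delta\,\cdot\,)$ with $\delta\to0$ gives $p_2=2$.
\end{proof}

The same reasoning separates $E^{p,q}_s$ from many other spaces.

\begin{cor}
If $(p,q,s)\ne(2,2,0)$, there is an $f\in E^{p,q}_s$ with $f\circ\sigma\notin E^{p,q}_s$. Thus $E^{p,q}_s$ differs from every space of distributions which is invariant under permutations of the coordinates, for instance from all Triebel-Lizorkin spaces.
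\end{cor}

\begin{proof}
Otherwise $f\mapsto f\circ\sigma$ is bounded on $E^{p,q}_s$ by Lemma~\ref{Basic} and the closed graph theorem. As it is an involution, this contradicts Proposition~\ref{Swap}.
\end{proof}

\begin{rem}
We have not used the description of $E^{p,q}_s$ as a decomposition space in \cite[Thm.~7.3]{FRR}, but it can be read off from \eqref{repr}. Let $\Gamma=(2\Z)^d$, a lattice in $\Hn$, and let $\vartheta\in C_c^\infty$ satisfy $\sum_{\gamma\in\Gamma}\vartheta_\gamma=1$. There is an $r$ such that $\theta_P\vartheta_\gamma=0$ unless $\rho(P,\gamma)<r$. From \eqref{young}, and from \eqref{repr} with $\phi=\vartheta_\gamma$ and $\eta=\theta/\|\theta\|_2$, we get
\begin{align*}
\|\theta_P(D)f\|_p&\lesssim\sum_{\gamma\in\Gamma\cap U_r(P)}\|\vartheta_\gamma(D)f\|_p,\\
\|\vartheta_\gamma(D)f\|_p&\lesssim\int_{U_r(\gamma)}\|\theta_P(D)f\|_p\,dP .
\end{align*}
The balls $U_r(\gamma)$ have equal measure and bounded overlap, and $w\asymp w(\gamma)$ on $U_r(\gamma)$. H\"older's inequality therefore yields
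\[
\|f\|_E\asymp\bigl\|\bigl(w(\gamma)^s\|\vartheta_\gamma(D)f\|_p\bigr)_{\gamma\in\Gamma}\bigr\|_{\ell^q}.
\]
These estimates, and \eqref{embed} for $\phi\in C_c^\infty$, remain valid for an arbitrary distribution $\widehat f$, which is thus tempered whenever the right-hand side is finite. Finally, the other generic representations differ from $\pi$ only by a rescaling of $Q$, and other homogeneous quasi-norms give weights equivalent to $w$, so neither choice affects the space.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BL19} E.~Berge and F.~Luef, \emph{A large scale approach to decomposition spaces}, arXiv:1902.07797.

\bibitem{Cy81} J.~Cygan, \emph{Subadditivity of homogeneous norms on certain nilpotent Lie groups}, Proc. Amer. Math. Soc. \textbf{83} (1981), 69--70.

\bibitem{Fei83} H.~G. Feichtinger, \emph{Modulation spaces on locally compact abelian groups}, Technical report, University of Vienna, 1983.

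\bibitem{FG89} H.~G. Feichtinger and K.~Gr\"ochenig, \emph{Banach spaces related to integrable group representations and their atomic decompositions, I}, J. Funct. Anal. \textbf{86} (1989), 307--340.

\bibitem{FRR} V.~Fischer, D.~Rottensteiner and M.~Ruzhansky, \emph{Heisenberg-modulation spaces at the crossroads of coorbit theory and decomposition space theory}, J. Lie Theory \textbf{34} (2024), 51--92; arXiv:1812.07876. Theorem numbers refer to the preprint of December 2018.

\bibitem{FR23} H.~F\"uhr and R.~Raisi Tousi, \emph{Dilational symmetries of decomposition and coorbit spaces}, arXiv:2303.17938.

\bibitem{FV15} H.~F\"uhr and F.~Voigtlaender, \emph{Wavelet coorbit spaces viewed as decomposition spaces}, J. Funct. Anal. \textbf{269} (2015), 80--154; arXiv:1404.4298.

\bibitem{Gr01} K.~Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, Boston, 2001.

\bibitem{Gr21} K.~Gr\"ochenig, \emph{New function spaces associated to representations of nilpotent Lie groups and generalized time-frequency analysis}, J. Lie Theory \textbf{31} (2021), 659--680; arXiv:2007.04615.

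\bibitem{Tr83} H.~Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, Basel, 1983.

\bibitem{Vo16} F.~Voigtlaender, \emph{Embeddings of decomposition spaces}, arXiv:1605.09705.

\end{thebibliography}

\end{document}
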